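\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathcal R}
\newcommand{\C}{\mathcal C}
\newcommand{\bT}{\mathbf T}

\begin{document}
\begin{center}
{\Large\bf Fock-state filtering of squeezed states: infinite stellar rank up to the entanglement-breaking time of a thermal bath}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Removing a Fock component from a squeezed coherent state was recently found, numerically, to leave signatures that survive part of the relaxation in a thermal bath. Here, we determine exactly how long the effect of filtering can last. For every squeezed coherent state with nonzero squeezing, we construct a set of holes for which the field keeps infinite stellar rank, at any temperature, until the bath becomes entanglement breaking. In particular, the field is not a mixture of Gaussian states at any earlier time. No state can do better, because from that time on every state is classical. As a consequence, a single-mode Gaussian channel turns all states into Gaussian mixtures if and only if it is entanglement breaking. We also obtain an explicit lower bound on the lifetime of quantum non-Gaussianity for any finite set of holes, including a single one.
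\end{abstract}

\section{Introduction}\label{sec1}

Since the work of Caldeira and Leggett \cite{CL}, the oscillator coupled to a thermal bath has been the standard setting in which to ask how quantum features are lost. For a cavity mode, the usual master equation in the interaction picture is
\begin{equation}
\frac{d\rho}{dt}=\gamma(\bar n+1)\big(2\hat a\rho\hat a^\dagger-\{\hat a^\dagger\hat a,\rho\}\big)+\gamma\bar n\big(2\hat a^\dagger\rho\hat a-\{\hat a\hat a^\dagger,\rho\}\big).\label{master}
\end{equation}
This evolution becomes entanglement breaking at the time
\begin{equation}
t_{\rm EB}=\frac1{2\gamma}\ln\Big(1+\frac1{\bar n}\Big),\label{tEB}
\end{equation}
which is infinite for $\bar n=0$. For $t\ge t_{\rm EB}$, every initial state has become a mixture of coherent states \cite{Holevo,ISS}.

States of light can depart from such classical mixtures to different degrees. Squeezed states are nonclassical but Gaussian. A state is {\it quantum non-Gaussian} if it is not even a mixture of squeezed coherent states \cite{FM,Genoni}. This is the first level of a hierarchy \cite{Lachman,CMG} labelled by the {\it stellar rank}, the number of photon additions needed to prepare the state when Gaussian unitaries and mixing are free.

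Fock-state filtering, or hole burning, is one way to leave the Gaussian family \cite{Baseia,Meher,Mattos}. De Oliveira and Vidiella-Barranco \cite{OV} removed the component $m=0$ or $m=1$ from a squeezed coherent state. For $m=1$, $\alpha=1.64$ and $r=0.412$ they found an enhanced Mandel parameter, $Q\approx-0.58$. Solving Eq.~(\ref{master}) numerically, they observed that the Mandel and Klyshko signatures persist during part of the evolution. Their unfiltered Gaussian state also shows both signatures. It is therefore natural to ask for how long the filtered field stays beyond the reach of all Gaussian preparations.

The exact results closest to this question concern the weakest notion of nonclassicality. L\"utkenhaus and Barnett \cite{LB} showed that pure non-Gaussian states have maximal nonclassical depth, so they remain nonclassical until $t_{\rm EB}$. Ivan, Sabapathy and Simon \cite{ISS} showed that a single-mode Gaussian channel has only classical outputs, up to a fixed Gaussian unitary, exactly when it is entanglement breaking. Neither result excludes mixtures of differently squeezed states. The robustness of quantum non-Gaussianity and of the stellar rank has mostly been assessed with particular witnesses, under loss \cite{Genoni,Straka,Hahn} and under heating \cite{Podhora}, and these give sufficient conditions only. Recently, Shchukin and van Loock \cite{SvL} proved that a Gaussian channel with a nonzero entanglement-breaking subchannel is itself entanglement breaking. That does not settle our question, because a decomposition of the output may depend nonlinearly on the input.

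In this work, we show that filtering can keep the field at the top of the stellar hierarchy throughout $0\le t<t_{\rm EB}$, which is the longest interval possible. One set of holes serves for all temperatures. It may contain any prescribed finite set, with the other holes placed so high that the initial Mandel parameter of Ref.~\cite{OV} changes arbitrarily little. The result also extends the theorem of Ref.~\cite{ISS} from mixtures of coherent states to mixtures of any finite stellar rank.

The paper proceeds as follows. In Section~\ref{sec2}, we define the filtered states and construct the set of holes. In Section~\ref{sec3}, we solve the dynamics, prove the main theorem, and give an explicit bound for the single-hole states. Section~\ref{sec4} concludes.

\section{Filtered squeezed coherent states}\label{sec2}

\subsection{Definition and generation}

We represent a vector $\sum_k\psi_k|k\rangle$ by its Bargmann function $f(z)=\sum_k\psi_kz^k/\sqrt{k!}$. Let $\F_s$ be the Hilbert space of entire functions with finite norm
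\begin{equation}
\|f\|_s^2=\int|f(z)|^2e^{-s|z|^2}\frac{d^2z}{\pi}.
\end{equation}
The physical space is $\F_1$, and the monomials are orthogonal in every $\F_s$. For $|\tau|<s$, the products of $e^{\tau z^2/2}$ with polynomials are dense in $\F_s$, because after rescaling $z$ they span a basis of squeezed Fock states.

Up to normalization, the squeezed coherent state $|\alpha,\zeta\rangle$, with $\zeta=re^{i\theta}$, corresponds to
\begin{equation}
g(z)=e^{\beta_0z+\sigma_0z^2/2}=\sum_ka_kz^k,\qquad \sigma_0=-e^{i\theta}\tanh r,\quad \beta_0=\alpha-\sigma_0\bar\alpha .
\end{equation}
We assume $r>0$ throughout and write $\lambda=\tanh r$. For a set $S$ of photon numbers, the filtered state $|\alpha,\zeta;S\rangle$ is obtained by normalizing
\begin{equation}
f_S(z)=g(z)-\sum_{m\in S}a_mz^m .
\end{equation}
The states studied in Ref.~\cite{OV} have $S=\{0\}$ or $S=\{1\}$. The cavity scheme described there removes one component per atom, so in principle it produces any finite $S$ by repetition.

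\subsection{Nonclassicality of the filtered states}

\subsubsection{Stellar rank}

A pure state has stellar rank at most $n$ if its Bargmann function is $p(z)e^{\beta z+\sigma z^2/2}$, with $p$ a polynomial of degree at most $n$ and $|\sigma|<1$ \cite{CMG}. Let $\R_n$ be the trace-norm closed convex hull of these states. Thus $\R_0$ is the set of Gaussian mixtures. A state has {\it infinite stellar rank} if it belongs to no $\R_n$.

To a density operator we associate the function
\begin{equation}
K_\rho(z)=\sum_{j,k}\rho_{jk}\frac{z^j\bar z^k}{\sqrt{j!\,k!}}=e^{|z|^2}\langle\bar z|\rho|\bar z\rangle ,
\end{equation}
which equals $|f(z)|^2$ for a pure state. For a compact set $D\subset\mathbb C$, let $\C_n(D)$ be the cone of locally bounded functions
\begin{equation}
K(z)=\int\big|p(z)e^{\beta z+\sigma z^2/2}\big|^2\,d\nu(p,\beta,\sigma).\label{cone}
\end{equation}
Here $\nu$ is a positive measure, $p$ runs over the unit sphere of the polynomials of degree at most $n$, $\beta\in\mathbb C$, and $\sigma\in D$. The set $D$ records which squeezings a decomposition may use.

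\begin{lemma}\label{L1}
(a) $\C_n(D)$ is closed under locally uniform limits.

(b) It is invariant under translations of $z$ and under multiplication by $|Ae^{bz}|^2$, for $A,b\in\mathbb C$.

(c) Suppose that the function (\ref{cone}) obeys $K(z)\le e^{q(z)+C(1+|z|)}$, where $q$ is a real quadratic form. Then $\nu$ is concentrated on those $\sigma$ for which $\re\sigma z^2\le q(z)$ for all $z$.
\end{lemma}

\begin{proof}
(a) Fix $L>0$. For every $\beta$, the disc $|z|\le L+2$ contains a unit disc on which $\re\beta z\ge L|\beta|$. By compactness, the integral of $|pe^{\sigma z^2/2}|^2$ over any such unit disc is at least some $C_L>0$. Hence
\[
\int_{|z|\le L+2}K\,d^2z\ \ge\ C_L\int e^{2L|\beta|}\,d\nu .
\]
If $K_j\to K$ locally uniformly, the measures $\nu_j$ therefore have uniformly bounded exponential moments of each order. By Prokhorov's theorem a subsequence converges weakly. For fixed $z$ the integrand in Eq.~(\ref{cone}) is continuous and uniformly integrable, so the limit measure represents $K$.

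(b) These operations change $p$, $\beta$ and the weights, but not $\sigma$ or the degree of $p$.

(c) Fix $z$ and $\epsilon>0$. As $s\to+\infty$, we have $K(sz)e^{-s^2(q(z)+\epsilon)}\to0$. The corresponding integrand tends to infinity wherever $\re\sigma z^2>q(z)+\epsilon$, so this set has measure zero by Fatou's lemma. Countably many choices of $z$ and $\epsilon$ give the claim.
\end{proof}

Since $|K_\rho-K_{\rho'}|\le e^{|z|^2}\operatorname{Tr}|\rho-\rho'|$, part (a) gives
\begin{equation}
\rho\in\R_n\quad\Longrightarrow\quad K_\rho\in\C_n(\{|\sigma|\le1\}).\label{base}
\end{equation}

\subsubsection{Filtering of high photon numbers}

Far from the origin, and away from the axis along which $g$ grows fastest, the removed terms can dominate $f_S$. We use this to make every state appear, approximately, somewhere in the tail of a single filtered state. Placing successive approximations ever farther out is the idea behind Birkhoff's universal entire function \cite{Birkhoff}. The difficulty here is that we may only delete Taylor coefficients of a fixed Gaussian.

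\begin{proposition}\label{P1}
Let $S_0$ be finite and let $m_0$ exceed its elements. There is a set $B$ of even integers above $m_0$ such that $S=S_0\cup B$ has the following property. Every $\varphi\in\F_1$ is a limit in $\F_1$ of functions $Ae^{bz}f_S(z+z_0)$, with $A,b,z_0\in\mathbb C$.
\end{proposition}

\begin{proof}
{\it Step 1: the coefficients.} The generating function of the Hermite polynomials gives
\[
a_{2k}=d_k\frac{(\sigma_0/2)^k}{k!},\qquad d_k=\frac{H_{2k}(x_0)}{H_{2k}(0)},\qquad x_0=\frac{\beta_0}{\sqrt{-2\sigma_0}} .
\]
For fixed complex $x_0$, one has \cite[Theorem 8.22.7]{Szego}
\[
d_k=e^{x_0^2/2}\Big[\cos(2x_0\sqrt k)+o\big(e^{2|\operatorname{Im}x_0|\sqrt k}\big)\Big].
\]
If $x_0$ is real and nonzero, let $M\to\infty$ along the integers $\lfloor(\pi j/x_0)^2\rfloor$. Otherwise let $M\to\infty$ along all integers. Then $|d_M|$ is eventually bounded away from zero, and
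\[
d_k/d_M\to d(v)\qquad\text{whenever}\qquad (k-M)/\sqrt M\to v\in\mathbb R .
\]
Here $d(v)=\cos x_0v$ for real $x_0$, and $d(v)=e^{\mp ix_0v}$ for $\pm\operatorname{Im}x_0>0$. In all cases $d(v)\ne0$ near $v=0$.

{\it Step 2: a distant frame.} Choose $\omega$ with $\omega^2=\sigma_0/2i$ and put $z_M=\sqrt M/\omega$. Then $\sigma_0z_M^2/2=iM$ and $\lambda|z_M|^2=2M$. Define
\[
L_Mf(z)=\frac{e^{-2Mz/z_M}f(z+z_M)}{a_{2M}z_M^{2M}} .
\]
Using $2M/z_M=\lambda\bar z_M$ and completing the square, we find
\begin{equation}
\|L_Mf\|_1^2=\Big|\frac{e^MM!}{d_MM^M}\Big|^2\int|f(w)|^2e^{-\lambda|w|^2-(1-\lambda)|w-z_M|^2}\frac{d^2w}{\pi}.\label{frame}
\end{equation}
In particular, each $L_M$ is bounded from $\F_s$ to $\F_1$ for $s<1$.

Let $h(w)$ be the distance from $w$ to the line $\sigma_0w^2\ge0$. Then $\re\sigma_0w^2-\lambda|w|^2=-2\lambda h(w)^2$. For any fixed finite set $S'$, it follows that
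\[
|f_{S'}(w)|^2e^{-\lambda|w|^2}\le Ce^{C|w|-\lambda h(w)^2}.
\]
Since $h(z_M)=|z_M|/\sqrt2$, we have $h(w)^2+|w-z_M|^2\ge|z_M|^2/4$. The integral in Eq.~(\ref{frame}) is therefore exponentially small in $M$, while the prefactor is $O(M)$ by Stirling's formula. Thus
\begin{equation}
\|L_Mf_{S'}\|_1\to0 .\label{vanish}
\end{equation}

{\it Step 3: one block of holes.} For a single term,
\[
L_M(a_{2k}z^{2k})=i^{k-M}\,\frac{d_k}{d_M}\,\frac{M^{k-M}M!}{k!}\Big(1+\frac{\omega z}{\sqrt M}\Big)^{2k}e^{-2\sqrt M\omega z}.
\]
Let $(k-M)/\sqrt M\to v$, with $k-M\equiv l\pmod 4$ fixed. This function converges pointwise to $i^le_v$, where
\[
e_v(z)=d(v)\,e^{-v^2/2}\,e^{2v\omega z-\omega^2z^2}.
\]
The inequality $|(1+w)e^{-w}|\le e^{|w|^2/2}$ bounds its squared modulus by $C\exp(\lambda k|z|^2/M+C|z|)$. As $\lambda<1$, the convergence also holds in $\F_1$.

For given $v$ and $l$, any fixed number of distinct indices is available, namely $k=M+4\lfloor v\sqrt M/4\rfloor+l+4j$ with $j=0,1,\dots$. Let $\varphi$ be a finite combination of the $e_v$ with coefficients in $\mathbb Z+i\mathbb Z$. We thus obtain finite sets $B^{(M)}$ of even integers, with $\min B^{(M)}\to\infty$, such that $L_M(-\sum_{m\in B^{(M)}}a_mz^m)\to\varphi$. By Eq.~(\ref{vanish}),
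\begin{equation}
L_Mf_{S'\cup B^{(M)}}\to\varphi\qquad\text{for every finite }S'.\label{block}
\end{equation}
Scalar multiples of these $\varphi$ are dense in the span of the $e_v$, and this span is dense in $\F_1$. Indeed, differentiation at $v=0$ shows that a vector orthogonal to it is orthogonal to all $z^je^{-\omega^2z^2}$, and hence vanishes because $|2\omega^2|=\lambda<1$.

{\it Step 4: infinitely many blocks.} Choose a sequence $A_j\varphi_j$ of such multiples that is dense in $\F_1$, and fix $s\in(\lambda,1)$, so that $g\in\F_s$. Suppose that $S_{j-1}$ and $m_{j-1}$ have been chosen. By Eq.~(\ref{block}), there are $M_j$ and a finite block $B_j$ above $m_{j-1}$ such that $S_j=S_{j-1}\cup B_j$ satisfies
\[
\|A_jL_{M_j}f_{S_j}-A_j\varphi_j\|_1<1/j .
\]
Next choose $m_j>m_{j-1}$ above $S_j$, so large that $A_jL_{M_j}$ maps every subseries of $g$ supported above $m_j$ to a vector of norm below $1/j$. This is possible because $L_{M_j}$ is bounded on $\F_s$, where the monomials are orthogonal. For $S=\bigcup_jS_j$ we get $\|A_jL_{M_j}f_S-A_j\varphi_j\|_1<2/j$ for all $j$. Every tail of the sequence $A_j\varphi_j$ is dense, which completes the proof.
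\end{proof}

\section{Effects of a thermal bath on non-Gaussianity}\label{sec3}

\subsection{Solution of the master equation}

Let $\Phi_{\eta,N}$ be the Gaussian channel that maps a coherent state $|a\rangle$ to the thermal state with mean photon number $N$, displaced by $\sqrt\eta\,a$. Here $\eta>0$ and $N\ge\max(0,\eta-1)$. It is entanglement breaking exactly when $N\ge\eta$ \cite{Holevo}. Equation~(\ref{master}) generates this channel with $\eta=e^{-2\gamma t}$ and $N=\bar n(1-\eta)$. Assuming $1+N>\eta$, we introduce
\begin{equation}
c^2=1-\frac{\eta}{1+N},\qquad \ell=\frac{c(1+N)}{\sqrt\eta},\qquad \kappa=\frac{N(1+N-\eta)}{\eta}.
\end{equation}
For the bath, $\kappa=4\bar n(\bar n+1)\sinh^2\gamma t$. Since $1-\kappa=(\eta-N)(1+N)/\eta$, the condition $t<t_{\rm EB}$ reads $\kappa<1$.

If the input has the normalized Bargmann function $f$, the output $\rho$ satisfies
\begin{equation}
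K_\rho(\ell z)=\frac{T[f(c\,\cdot)](z)}{1+N},\qquad TF(z)=e^{\kappa|z|^2}\int|F(w)|^2e^{-|w-z|^2}\frac{d^2w}{\pi}.\label{T}
\end{equation}
To check this, regard both sides as quadratic forms in $f$. For $f=e^{az}$, the definition of the channel gives
\[
(1+N)K_\rho(z)=\exp\Big(|a|^2+|z|^2-\frac{|\bar z-\sqrt\eta\,a|^2}{1+N}\Big).
\]
At the point $\ell z$ this equals $\exp(\kappa|z|^2+2c\re az+c^2|a|^2)$, which is $T[e^{caw}](z)$. The identity extends to pairs of exponentials by analyticity, and then to all $f$ by density.

For $s<1$, the quantity $\sqrt{TF(z)}$ is a seminorm in $F$, and
\begin{equation}
TF(z)\le\|F\|_s^2\,\exp\Big[\Big(\kappa+\frac{s}{1-s}\Big)|z|^2\Big].\label{bound}
\end{equation}
By Lemma~\ref{L1}(a), the condition $TF\in\C_n(D)$ is therefore preserved under limits in $\F_s$. By Lemma~\ref{L1}(b), it is also preserved under $F(w)\mapsto Ae^{bw}F(w+w_0)$, because
\begin{equation}
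\begin{split}
T[F(\cdot+w_0)](z)&=e^{\kappa|z|^2-\kappa|z+w_0|^2}\,TF(z+w_0),\\
T[e^{bw}F](z)&=e^{|b|^2+2\re bz+\kappa|z|^2-\kappa|z+\bar b|^2}\,TF(z+\bar b).
\end{split}\label{cov}
\end{equation}

\subsection{A rotation symmetry}

Let $0<\kappa<1$, and put
\[
\mu=\sqrt{\kappa(1-\kappa)},\qquad \tilde\mu=\sqrt{\kappa/(1-\kappa)},\qquad \Delta=\{|\sigma|\le\kappa\}.
\]
Non-unitary Gaussian operators are well known to act on $\sigma$ by M\"obius maps (see, e.g., Ref.~\cite{PM}). We now show that the channel has a symmetry of this type, given by
\begin{equation}
G_u(\sigma)=\mu\,\frac{\sigma\cos u+\mu\sin u}{\mu\cos u-\sigma\sin u},\qquad G_uG_v=G_{u+v}.
\end{equation}
These maps are rotations of the Riemann sphere of $\sigma/\mu$. This is where the assumption $\kappa<1$ enters, since it makes $\mu$ real.

\begin{lemma}\label{L2}
Let $D\subset\Delta$ be compact, and let $|u|\le\arctan(\mu/5)$. If $Tp\in\C_n(D)$ for all polynomials $p$, then $Tp\in\C_n(G_uD)$ for all polynomials $p$.
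\end{lemma}

\begin{proof}
Write $F^*(z)=\overline{F(\bar z)}$. On entire functions of two variables, define
\[
\bT\Psi(z,z')=e^{\kappa zz'}\int\Psi(z+w,z'+\bar w)\,e^{-|w|^2}\frac{d^2w}{\pi},
\]
so that $TF(z)=\bT(F\otimes F^*)(z,\bar z)$. Differentiation and integration by parts give
\[
\bT\,\partial'=(\partial'-\kappa z)\bT,\qquad \bT\,z=\big((1-\kappa)z+\partial'\big)\bT .
\]
In the following combination the mixed terms $z\partial'$ cancel:
\[
\bT\big[\kappa z^2+(1-\kappa)\partial'^2\big]=\big[\kappa(1-\kappa)z^2+\partial'^2\big]\bT .
\]
Add the same relation with the two variables exchanged, and divide by $2\mu$. With $X_\mu=\frac12(\mu z^2+\partial^2/\mu)$, we obtain
\begin{equation}
\bT\,(X_{\tilde\mu}+X'_{\tilde\mu})=(X_\mu+X'_\mu)\,\bT.\label{inter}
\end{equation}

The flow of $X_\mu$ is given by Mehler's formula,
\begin{equation}
U^\mu_uf(z)=\frac{e^{\mu z^2\tan u/2}}{\sqrt{\cos u}}\int_{\mathbb R} f\Big(\frac z{\cos u}+\xi\sqrt{\frac{\tan u}{\mu}}\Big)\frac{e^{-\xi^2/2}}{\sqrt{2\pi}}\,d\xi .\label{mehler}
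\end{equation}
The relations $\partial_uU^\mu_u=X_\mu U^\mu_u=U^\mu_uX_\mu$ are checked directly on $e^{bz}$. Differentiation and Gaussian averaging in $b$ extend them to functions $\varphi=pe^{\beta z+\sigma z^2/2}$ with $|\sigma\tan u|<\mu$. Evaluating the Gaussian integral shows that $U^\mu_u\varphi$ has the same form and the same degree, with $\sigma$ replaced by $G_u(\sigma)$. Moreover, $U^\mu_u\varphi^*=(U^\mu_u\varphi)^*$.

Given a polynomial $p$, put $F_u=U^{\tilde\mu}_{-u}p$. This is a polynomial times $e^{\tau z^2/2}$, with $|\tau|\le\tilde\mu\mu/5=\kappa/5$. Hence $F_u$ is a limit of polynomials in $\F_{1/2}$, and so $TF_u\in\C_n(D)$. Write $TF_u=\int|\varphi|^2d\nu$ as in Eq.~(\ref{cone}). The Cauchy--Schwarz inequality and Eq.~(\ref{bound}) give
\begin{equation}
\int|\varphi(z)\varphi^*(z')|\,d\nu\le\sqrt{TF_u(z)\,TF_u(\bar z')}\le Ce^{|z|^2+|z'|^2}.\label{CS}
\end{equation}
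It follows that $\bT(F_u\otimes F_u^*)=\int\varphi\otimes\varphi^*\,d\nu$, since both sides are entire and agree for $z'=\bar z$.

Now consider
\[
Z_u=(U^\mu_u\otimes U^\mu_u)\,\bT(F_u\otimes F_u^*).
\]
The function $\bT(F_u\otimes F_u^*)$ is a polynomial times a Gaussian, with coefficients smooth in $u$. By Eq.~(\ref{CS}) and $|\tan u|/\mu\le1/5$, the integrals (\ref{mehler}) converge absolutely and may be differentiated in $u$. Equation~(\ref{inter}) gives $\partial_uZ_u=0$, so $Z_u=\bT(p\otimes p^*)$. The bound (\ref{CS}) also allows us to exchange these integrals with the one over $\nu$. Therefore
\[
Tp(z)=Z_u(z,\bar z)=\int|U^\mu_u\varphi(z)|^2\,d\nu ,
\]
which belongs to $\C_n(G_uD)$.
\end{proof}

The growth of $Tp$ forbids squeezings outside $\Delta$, whereas the symmetry can carry any squeezing out of $\Delta$. These two facts combine as follows.

\begin{proposition}\label{P2}
Let $0<\kappa<1$. There is no integer $n$ and compact set $D$ such that $Tp\in\C_n(D)$ for all polynomials $p$.
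\end{proposition}

\begin{proof}
Fix $n$, and call a compact set with this property {\it admissible}. For a polynomial $p$, the function $Tp$ is $e^{\kappa|z|^2}$ times a polynomial in $z,\bar z$. By Lemma~\ref{L1}(c), if $D$ is admissible, so is $D\cap\Delta$.

Take as generators the maps $G_u$ of Lemma~\ref{L2} and the phase rotations $\sigma\mapsto e^{i\chi}\sigma$. This family is closed under inversion. Phase rotations preserve admissibility because $T$ commutes with rotations of $z$. Thus, if $D\subset\Delta$ is admissible and $G$ is a generator, then $GD\cap\Delta$ is admissible.

Let $G$ now be a product of generators. Applying its factors in turn gives an admissible set contained in $GD\cap\Delta$. Applying the factors of $G^{-1}$ to that set gives an admissible set contained in
\begin{equation}
D\cap G^{-1}\Delta.\label{cut}
\end{equation}

Every $\sigma\in\Delta$ is sent to $\infty$ by some such product: a phase rotation brings it to $\mu\tan v\ge0$, and $G_{\pi/2-v}$ is a product of generators. The complements of the sets $G^{-1}\Delta$ are therefore an open cover of $\Delta$. Choose a finite subcover and apply Eq.~(\ref{cut}) once for each of its members. If any admissible set existed, the empty set would then be admissible. This is impossible, since $\C_n(\emptyset)=\{0\}$ and $T1=e^{\kappa|z|^2}$.
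\end{proof}

\subsection{Lifetime of the stellar rank}

\begin{theorem}\label{T1}
Let $r>0$, $\alpha\in\mathbb C$ and $\epsilon>0$, and let $S_0$ be a finite set of photon numbers. There is a set $S\supset S_0$, independent of the bath, with the following properties.

(i) The states $|\alpha,\zeta;S\rangle$ and $|\alpha,\zeta;S_0\rangle$ differ by less than $\epsilon$, both in norm and in their Mandel parameters.

(ii) The output of $|\alpha,\zeta;S\rangle$ under every $\Phi_{\eta,N}$ with $N<\eta$ has infinite stellar rank. In particular, for all $\bar n\ge0$, the state evolved under Eq.~(\ref{master}) has infinite stellar rank for $0\le t<t_{\rm EB}$.

(iii) Given a bath, an integer $n$ and a time $t_1<t_{\rm EB}$, a finite set $S'$ with $S_0\subset S'\subset S$ suffices to keep the evolved state outside $\R_n$ for $0\le t\le t_1$.
\end{theorem}

\begin{proof}
Take $S$ from Proposition~\ref{P1}. For $\lambda<s<1$, the norm $\|f_S-f_{S_0}\|_s$ is at most that of the tail of $g$ above $m_0$. Convergence in this norm implies convergence of all photon-number moments, so (i) holds for large $m_0$.

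For (ii), suppose that the output lies in $\R_n$. Gaussian random displacements preserve $\R_n$ and increase $N$. After a small increase we may assume $0<\kappa<1$ and $0<c<1$. Equations~(\ref{base}) and (\ref{T}) give $T[f_S(c\,\cdot)]\in\C_n(D)$, with $D=\{|\sigma|\le\ell^2\}$. By Proposition~\ref{P1}, every polynomial in $w$ is a limit in $\F_{c^2}$ of functions $Ae^{bcw}f_S(cw+z_0)$. Equations~(\ref{cov}) and (\ref{bound}) then give $Tp\in\C_n(D)$ for all polynomials $p$. This contradicts Proposition~\ref{P2}.

For (iii), the trace distance from the evolved state to the closed set $\R_n$ is continuous and positive on $[0,t_1]$, so it has a positive minimum. Finite truncations of $S$ approximate the initial state in norm, and the evolution does not increase trace distances.
\end{proof}

The stellar rank of these states thus drops from infinity to zero exactly at $t_{\rm EB}$. Taking $S_0=\{1\}$, $\alpha=1.64$ and $r=0.412$ combines this optimal lifetime with the value $Q\approx-0.58$ of Ref.~\cite{OV}. The theorem also characterizes the Gaussian channels that destroy non-Gaussianity.

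\begin{theorem}\label{T2}
For a single-mode Gaussian channel, the following are equivalent: (a) it is entanglement breaking; (b) every output is a mixture of Gaussian states; (c) every output has finite stellar rank.
\end{theorem}

\begin{proof}
If (a) holds, a fixed Gaussian unitary makes all outputs classical \cite{ISS}, which gives (b). Clearly (b) implies (c).

Suppose that (a) fails. By Holevo's classification \cite{Holevo}, up to Gaussian unitaries at the input and output, the channel is either $\Phi_{\eta,N}$ with $N<\eta$, or the channel that adds classical noise to one quadrature only. The latter, followed by weak random displacements in the other quadrature, is equivalent in the same sense to $\Phi_{1,N}$ with $N<1$. Gaussian unitaries and random displacements preserve each $\R_n$. Hence Theorem~\ref{T1}(ii) shows that (c) fails.
\end{proof}

\subsection{States with a single hole}

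Theorem~\ref{T1} uses additional holes. For the states of Ref.~\cite{OV} themselves, and for any other finite $S$, we have an explicit bound. It combines Lemma~\ref{L1}(c) with the argument of Ref.~\cite{LB} based on zeros of the Husimi function.

\begin{proposition}\label{P3}
Let $S$ be finite, with $a_m\ne0$ for some $m\in S$, and let $t>0$. Put $\delta=c^2\lambda/(1-c^2\lambda)$. The evolved state is not a Gaussian mixture if
\begin{equation}
16\,\bar n(\bar n+1)\sinh^2\gamma t<1-\delta+\sqrt{1+\delta^2}.\label{explicit}
\end{equation}
In particular, at zero temperature it is quantum non-Gaussian at all finite times.
\end{proposition}

\begin{proof}
Rotate the phase so that $\sigma_0=\lambda$, and write $z=x+iy$ and $F=f_S(c\,\cdot)$. The function $F$ is not Gaussian. Indeed, $f_S/g\to1$ along the positive real axis, and the exponential of a quadratic polynomial can do so only if it is identically $1$.

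Since $F$ is $g(c\,\cdot)$ minus a polynomial, Gaussian integration gives
\[
TF(z)\le\exp\big[(\kappa+\delta)x^2+\kappa y^2+C(1+|z|)\big].
\]
Suppose that the evolved state lies in $\R_0$, so that $TF$ has a representation (\ref{cone}) with $n=0$. Lemma~\ref{L1}(c), evaluated at $iz$, shows that almost every component satisfies
\begin{equation}
\re\sigma z^2+\kappa x^2+(\kappa+\delta)y^2\ge0\qquad\text{for all }z.\label{pos}
\end{equation}
The left side of Eq.~(\ref{explicit}) is $4\kappa$, so either $4\kappa\le1$ or $(4\kappa-1)(4\kappa-1+2\delta)<1$. In both cases there is $v>0$ with $v>4\kappa-1$ and $1/v>4\kappa-1+2\delta$. Consider
\[
\Lambda(z)=TF(z)\exp\Big[\Big(\frac{1+v}2-\kappa\Big)x^2+\Big(\frac{1+1/v}2-\kappa\Big)y^2\Big].
\]
By Eq.~(\ref{pos}), every component of $\Lambda$ has a positive definite quadratic exponent. Hence $\Lambda$ is the two-sided Laplace transform, with kernel $e^{2\re wz}$, of a mixture of nondegenerate Gaussian densities. Such a mixture is bounded away from zero on compact sets.

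On the other hand, Eq.~(\ref{T}) shows that $e^{(1-\kappa)|z|^2}TF$ is the Laplace transform of the Husimi function of the vector $F$. Thus $e^{(1/2-\kappa)|z|^2}TF$ is that of its Wigner function. The remaining factor in $\Lambda$, namely $e^{(vx^2+y^2/v)/2}$, is the transform of the Wigner function of a squeezed vacuum. So $\Lambda$ is the transform of the Husimi function of $F$ defined with this squeezed vacuum as reference state.

By uniqueness of Laplace transforms, this continuous function has no zeros. After a squeezing unitary, $F$ therefore has a zero-free Bargmann function of order at most two. By Hadamard's theorem $F$ is Gaussian, a contradiction.
\end{proof}

We can compare this with the photon statistics. The channel gives $\langle\hat n\rangle_t=\eta\langle\hat n\rangle_0+N$ and $\langle\hat a^{\dagger2}\hat a^2\rangle_t=\eta^2\langle\hat a^{\dagger2}\hat a^2\rangle_0+4\eta N\langle\hat n\rangle_0+2N^2$, so that
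\begin{equation}
\langle\hat n\rangle_t\,Q(t)=\eta\langle\hat n\rangle_0\big[\eta\,Q(0)+2N\big]+N^2 .
\end{equation}
Sub-Poissonian statistics thus require $2N<-\eta Q(0)$. Wigner negativity requires $(1+2\bar n)(1-\eta)<\eta$, since otherwise the evolved Wigner function is a rescaled and smoothed Husimi function. Table~\ref{tab} follows by substituting the parameters of Ref.~\cite{OV} into these formulas and into Eqs.~(\ref{explicit}) and (\ref{tEB}). Even with one hole, the field stays outside the Gaussian mixtures after both signatures have disappeared.

\begin{table}[h]
\centering
\begin{tabular}{llcc}
\toprule
Holes & Property & $\bar n=0.1$ & $\bar n=0.5$\\
\midrule
$m=1$ & Wigner negativity & $<0.31$ & $<0.21$\\
$m=1$ & Sub-Poissonian statistics & $<0.69$ & $<0.24$\\
$m=1$ & Quantum non-Gaussianity & $\ge0.85$ & $\ge0.37$\\
Theorem~\ref{T1} & Infinite stellar rank & $\frac12\ln11\approx1.20$ & $\frac12\ln3\approx0.55$\\
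\bottomrule
\end{tabular}
\caption{Lifetimes in units of $1/\gamma$, for $\alpha=1.64$ and $r=0.412$. The last row is exact, and no nonclassical property of any state lasts longer.}\label{tab}
\end{table}

\section{Conclusion}\label{sec4}

We have shown that Fock-state filtering of any squeezed coherent state with $r>0$ can produce a field whose stellar rank stays infinite until the bath becomes entanglement breaking. The persistence observed in Ref.~\cite{OV} over part of the evolution is thereby extended to the longest possible time and to every level of the stellar hierarchy, with an arbitrarily small change in the initial Mandel parameter. It follows that the entanglement-breaking channels are the only single-mode Gaussian channels that destroy all quantum non-Gaussianity.

The result concerns exact membership in the sets $\R_n$. The additional holes lie at high photon numbers and remove very little probability, so the distance from $\R_n$ may be far below experimental resolution. We have not bounded this distance, or the number of holes needed in Theorem~\ref{T1}(iii). For a single hole, Eq.~(\ref{explicit}) is a lower bound on the lifetime and need not be sharp. These quantitative questions remain open, as does the extension of Theorem~\ref{T2} to several modes.

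\end{document}
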